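\documentclass[oneside,reqno,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\Eis}{Eis}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title[The decomposition of $|\theta|^2$ by counting lattice points]{The spectral decomposition of $|\theta|^2$ \\ by counting lattice points}
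\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nelson proved that a product of two elementary theta functions, although it is usually not square-integrable, has a spectral expansion, and that its translates equidistribute at the tempered rate. We give a short proof of both results, over every global field of characteristic $\neq 2$ and with the same uniformity. The arithmetic input is a single elementary lattice point estimate. We need no bounds for Eisenstein series or $L$-functions, no contour shift, and no Siegel--Weil formula.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma \leq \Gamma_0(4)$ be a congruence subgroup, and let $\langle\,,\rangle$ be the inner product on $\Gamma\backslash\mathbb{H}$ given by the invariant probability measure. For $z = x+iy$, put
\[
\theta(z) := y^{1/4}\sum_{n\in\mathbb{Z}} e^{2\pi i n^2 z},
\qquad
\htt(z) := \max_{\gamma\in\SL_2(\mathbb{Z})}\Im(\gamma z).
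\]
The function $|\theta|^2$ grows like $\htt^{1/2}$ at the cusp $\infty$, so it narrowly fails to lie in $L^2$. The spectral theorem therefore says nothing directly about its images under the Hecke operators $T_n$, which we normalize to fix constants. Nelson showed that these nevertheless equidistribute, at the rate which the Ramanujan conjecture predicts for square-integrable functions.

\begin{theorem}[Nelson \cite{N}]\label{thm:1}
Fix $\delta>0$ and a measurable function $\varphi \ll \htt^{1/2-\delta}$ on $\Gamma\backslash\mathbb{H}$. For $n$ coprime to the level of $\Gamma$,
\[
\langle|\theta|^2,T_n\varphi\rangle
= \langle|\theta|^2,1\rangle\langle 1,\varphi\rangle + O(\tau(n)n^{-1/2}).
\]
\end{theorem}

The main results of \cite{N}, recalled in \S\ref{sec:statements}, concern arbitrary products $\theta_1\overline{\theta_2}$ of elementary theta functions over a global field. They are a spectral expansion (Theorem \ref{thm:2}) and a uniform equidistribution estimate (Theorem \ref{thm:3}), both designed for use in the quantum variance and subconvexity problems. A special case of the expansion appears in \cite{NQV}.

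The proof in \cite{N} writes $\theta_1\overline{\theta_2}$ in terms of an incomplete Eisenstein series, moves a contour to the unitary axis, and computes the residue. Equidistribution is then deduced one spectral component at a time. This requires uniform bounds for Eisenstein series and their Whittaker functions, and the decay of tempered matrix coefficients. When the underlying binary quadratic form is anisotropic, a separate argument uses dihedral cusp forms and the Siegel--Weil formula.

The purpose of this paper is to give a proof that needs none of these tools. Like Nelson, we regard $\theta_1\overline{\theta_2}$ as the value at $h=1$ of the theta kernel of a binary quadratic space $V$, where $h$ runs over the adelic points of the torus $H=\SO(V)$. Let $\Theta$ be that kernel minus the integrals over the isotropic lines of $V$, if there are any. There are three steps.
\begin{enumerate}
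\item Counting lattice points gives $\Theta\ll\htt^{1/2}$ \emph{uniformly in $h$}. If $V$ is split, the same count shows that $\Theta$ is integrable in $h$.
\item For split $V$, the spectral expansion is Fourier inversion in $h$. Its constant term is the quantity that we subtracted.
\item Translate $\Theta$ by $\sigma$, and project to a given type under the maximal compact subgroup. A local calculation writes the result as a combination of $H$-translates of kernels of the same kind, with total weight $O(\Xi(\sigma))$, where $\Xi$ is Harish-Chandra's function. Equidistribution then follows from (1), without using (2), whether or not $V$ is split.
\end{enumerate}

\begin{remark}
The individual devices are old. The partial Fourier transform \eqref{eq:F} is also the starting point of \cite{N}. Subtracting main terms to make a Mellin transform converge in the critical strip is the idea of M\"untz's formula \cite[\S2.11]{T}. We identify the transform by Riemann's method, which Godement \cite{G} applied to Eisenstein series, and we compute the mean by a homogeneity argument in the style of Weil \cite{W46}. The spectral expansion of the function $Z_r$ of \S\ref{sec:simplest}, with constant term $r+r^{-1}$, is derived by the Rankin--Selberg method in \cite[\S3.1.1]{BCFMP}. At unramified places, step (3) is a case of Eichler's commutation relation \cite{E}. At the others we use the invariant seminorms and dyadic decomposition of Bernstein and Reznikov \cite[\S3.4, \S5]{BR}, applied to $H$ instead of $\SL_2$; the function $\Xi$ enters as in Herz's majorization (cf.\ \cite{CHH}). Our contribution is to show that these devices reduce all three theorems to step (1).
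\end{remark}

After stating the general results in \S\ref{sec:statements}, we prove Theorem \ref{thm:1} in full in \S\ref{sec:simplest}. The local calculation occupies \S\ref{sec:local} and the count \S\ref{sec:global}. Theorems \ref{thm:2} and \ref{thm:3} are deduced in \S\ref{sec:proofs}.

\section{Statements of main results}\label{sec:statements}

Fix a global field $k$ of characteristic $\neq2$, and give its adele ring $\A$ the Tamagawa measure. Put $G:=\SL_2$. Let $P$ be its upper-triangular subgroup, $U$ the unipotent radical of $P$, and $K=\prod K_\fp$ the standard maximal compact subgroup of $G(\A)$. Compact groups and $\X:=G(k)\backslash G(\A)$ carry invariant probability measures. We write
\[
n(x):=\begin{pmatrix}1&x\\&1\end{pmatrix},\quad
t(y):=\begin{pmatrix}y&\\&y^{-1}\end{pmatrix},\quad
w:=\begin{pmatrix}&1\\-1&\end{pmatrix},
\]
and $e_1:=(1,0)$, $e_2:=(0,1)$. The height $\htt(g)$ of $g\in\X$ is the largest value of $|b|^2$ among its representatives $n(x)t(b)\kappa$ with $\kappa\in K$. This normalization extends the one in the introduction.

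Let $\psi$ and $\psi'=\psi(a\,\cdot)$ be nontrivial characters of $\A/k$, where $a\in k^\times$. Let $\omega_\psi$ be the Weil representation \cite{W64} of $\Mp_2(\A)$ on $\cS(\A)$ attached to $\psi$ and the form $x^2$. For $\phi_1\in\omega_\psi$ and $\phi_2\in\omega_{\psi'}$, set
\[
\theta_1(g):=\sum_{\xi\in k}\omega_\psi(g)\phi_1(\xi),\qquad
\theta_2(g):=\sum_{\xi\in k}\omega_{\psi'}(g)\phi_2(\xi).
\]
The vector $\phi:=\phi_1\otimes\overline{\phi_2}$ lies in the Weil representation $\omega$ of $G(\A)$ on $\cS(V(\A))$, where $V$ is the plane with the quadratic form $Q=x_1^2-ax_2^2$. Thus
\[
\theta_1\overline{\theta_2}(g)=\sum_{\xi\in V(k)}\omega(g)\phi(\xi)
\]
is a function on $\X$.

If $a$ is a square, we call $V$ \emph{split} and use the \emph{hyperbolic coordinates} $v_1=x_1+\sqrt a\,x_2$ and $v_2=x_1-\sqrt a\,x_2$, in which $Q=v_1v_2$. In these coordinates, define
\begin{equation}\label{eq:F}
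\cF\phi(v_1,v_2):=\int\phi(v_1,x)\psi(v_2x)\,dx.
\end{equation}
Fix a Haar measure $d^\times y$ on $\A^\times$. For a character $\chi$ of $\A^\times/k^\times$, define $\Re(\chi)$ by $|\chi(y)|=|y|^{\Re(\chi)}$. When $\Re(\chi)>1$, put
\[
I_\chi\phi(g):=\int_{\A^\times}\chi(y)|y|\,\cF\phi(ye_2g)\,d^\times y,
\qquad
\Eis(I_\chi\phi)(g):=\sum_{\gamma\in P(k)\backslash G(k)}I_\chi\phi(\gamma g).
\]
For other $\chi$, the Eisenstein series $\Eis(I_\chi\phi)$ is defined by meromorphic continuation. We write $\int_{(0)}d\chi$ for integration over the unitary $\chi$ against the measure dual to $d^\times y$.

\begin{theorem}[Nelson \cite{N}]\label{thm:2}
Suppose that $\psi'=\psi$. For all $g\in\X$,
\begin{equation}\label{eq:pointwise}
\theta_1\overline{\theta_2}(g)=\int_\X\theta_1\overline{\theta_2}+\int_{(0)}\Eis(I_\chi\phi)(g)\,d\chi.
\end{equation}
If $\phi_1,\phi_2$ are even, then $\int_\X\theta_1\overline{\theta_2}=2\int_\A\phi_1\overline{\phi_2}$. If $\varphi$ is a measurable function on $\X$ with $\varphi\ll\htt^{1/2-\delta}$ for some $\delta>0$, then
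\begin{equation}\label{eq:weak}
\int_\X\theta_1\overline{\theta_2}\,\varphi
=\int_\X\theta_1\overline{\theta_2}\int_\X\varphi
+\int_{(0)}\int_\X\Eis(I_\chi\phi)\,\varphi\;d\chi.
\end{equation}
\end{theorem}

The second result uses the Sobolev norms of \cite[\S2]{MV}. On a unitary representation of $G(\A)$ or $\Mp_2(\A)$, let $\Delta=\prod\Delta_\fp$ be the following operator. At an archimedean place, $\Delta_\fp=1-\sum X^2$, where $X$ runs over a fixed basis of the real Lie algebra. At a finite place with residue field of order $q$, it is multiplication by $q^m$ on the orthogonal complement of the $K_\fp[m-1]$-fixed vectors in the $K_\fp[m]$-fixed vectors. Here $K_\fp[m]$ is the $m$th principal congruence subgroup, or its standard lift to $\Mp_2$. The fixed space is read as $0$ if $m<0$ or if the lift is undefined, which happens only for bounded $m$ at places above $2$. Set
\[
\cS_d(v):=\|\Delta^dv\|,
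\qquad
\cS_d^\X(\varphi):=\|\htt^d\Delta^d\varphi\|_{L^2(\X)}.
\]
The second norm is defined on the smooth vectors of $L^2(\X)$, which include all square-integrable automorphic forms. Write $\sigma\varphi(g):=\varphi(g\sigma)$, and let $\Xi=\prod\Xi_\fp$ be Harish-Chandra's function, whose factors are given by \eqref{eq:Xi}.

\begin{theorem}[Nelson \cite{N}]\label{thm:3}
There is an absolute constant $d$ such that for all $\psi,\psi',\phi_1,\phi_2$, all $\sigma\in G(\A)$ and all $\varphi$ with $\cS_d^\X(\varphi)<\infty$,
\[
\int_\X\theta_1\overline{\theta_2}\cdot\sigma\varphi
=\int_\X\theta_1\overline{\theta_2}\int_\X\varphi
+O\big(\Xi(\sigma)\cS_d(\phi_1)\cS_d(\phi_2)\cS_d^\X(\varphi)\big),
\]
with an implied constant depending only on $(k,\psi,\psi')$. If $a\notin k^{\times2}$, then $\int_\X\theta_1\overline{\theta_2}=0$.
\end{theorem}

In \cite{N}, the index $d$ may depend on the degree of $k$.

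\section{Proof in the simplest case}\label{sec:simplest}

This section proves Theorem \ref{thm:1}; the later sections do not depend on it. For $r>0$, set
\[
Z_r(z):=y^{1/2}\sum_{\mu,\nu\in\mathbb{Z}}e^{2\pi i\mu\nu x}e^{-\pi y(r^2\mu^2+\nu^2/r^2)}
=r\sum_{v\in\Lambda_z}e^{-\pi r^2|v|^2},
\]
where $\Lambda_z:=y^{-1/2}(\mathbb{Z}z+\mathbb{Z})$ and the equality is Poisson summation in $\nu$. The first expression is unchanged by $r\mapsto1/r$, and the second is $\SL_2(\mathbb{Z})$-invariant. The function $\Theta_r:=Z_r-r-r^{-1}$ has the same symmetries.

In the double series for $|\theta|^2$, take the difference $\mu$ and the sum $\nu$ of the two indices as new variables. This gives the series for $Z_1$, restricted to $\mu\equiv\nu\pmod 2$. The indicator function of that condition is $1-1_{2|\mu}-1_{2|\nu}+2\cdot1_{2|\mu}1_{2|\nu}$, so
\begin{equation}\label{eq:jacobi}
\begin{split}
|\theta|^2(z)&=Z_1(z)-\sqrt2\,Z_{\sqrt2}(2z)+Z_1(4z)\\
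&=1+\Theta_1(z)-\sqrt2\,\Theta_{\sqrt2}(2z)+\Theta_1(4z).
\end{split}
\end{equation}
We claim that, for all $r>0$,
\begin{equation}\label{eq:two-facts}
|\Theta_r|\leq3\htt^{1/2},
\qquad
T_n\Theta_r=\frac{n^{1/2}}{\sum_{\ell\mid n}\ell}\;\sum_{\ell\mid n}\Theta_{r\ell/\sqrt n}.
\end{equation}

For the inequality, we may assume that $r\geq1$ and $y=\htt(z)\geq\sqrt3/2$. Comparison with an integral gives
\[
\sum_{\nu\neq0}e^{-\pi t^2\nu^2}\leq t^{-1},
\qquad
\sum_\nu e^{-\pi t^2(\nu+x)^2}\leq1+t^{-1}.
\]
The vectors $v=y^{-1/2}(\mu z+\nu)$ with $\mu=0\neq\nu$ therefore contribute at most $y^{1/2}$ to $Z_r$, and those with $\mu\neq0$ at most $y^{-1/2}+r^{-1}$. Hence $-1\leq\Theta_r\leq y^{1/2}+y^{-1/2}$.

For the identity, recall that $T_n$ averages over the lattices $n^{-1/2}\Lambda'$, where $\Lambda'$ has index $n$ in $\Lambda_z$. Given $v\in\Lambda_z$, choose a basis $b_1,b_2$ with $v\in\mathbb{Z}b_1$. The $\Lambda'$ have bases $\ell b_1$, $jb_1+(n/\ell)b_2$ with $\ell\mid n$ and $0\leq j<\ell$, and such a lattice contains $v$ exactly when $v\in\ell\Lambda_z$. Thus
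\[
\Big(\sum_{\ell\mid n}\ell\Big)T_nZ_r(z)
=r\sum_{\ell\mid n}\ell\sum_{v\in\ell\Lambda_z}e^{-\pi r^2|v|^2/n}
=n^{1/2}\sum_{\ell\mid n}Z_{r\ell/\sqrt n}(z).
\]
The constants $r$ and $r^{-1}$ satisfy the same relation, so \eqref{eq:two-facts} follows.

For odd $n$, the operator $T_n$ commutes with $z\mapsto2z$. Since $\htt(2z)\leq2\htt(z)$, we obtain from \eqref{eq:jacobi} and \eqref{eq:two-facts} the pointwise estimate
\begin{equation}\label{eq:classical}
T_n|\theta|^2=1+O\big(\tau(n)n^{-1/2}\htt^{1/2}\big).
\end{equation}
For $n$ coprime to the level, $T_n$ and its adjoint agree on $\Gamma_0(4)$-invariant functions. As $\htt^{1/2}\varphi$ is integrable, it follows that $\langle|\theta|^2,T_n\varphi\rangle=\langle1,\varphi\rangle+O(\tau(n)n^{-1/2})$. Taking $\varphi=1$ and $n\to\infty$ gives $\langle|\theta|^2,1\rangle=1$, and Theorem \ref{thm:1} is proved.

\section{Local preliminaries}\label{sec:local}

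\subsection{Notation}
We work over a completion $F=k_\fp$, with its normalized absolute value, and drop the subscript $\fp$. If $F$ is non-archimedean, let $\fo$ be its ring of integers, $\varpi$ a uniformizer, and $q=|\varpi|^{-1}$. Otherwise put $\varpi:=1/2$. The place is \emph{good} if it is finite, $\psi$ is unramified and $2a$ is a unit. Almost all places are good.

For $v\in F^2$, define $|v|$ by $|ye_2\kappa|=|y|$ for $y\in F$ and $\kappa\in K$. We apply this to $V$ through its coordinates over $k$, which are the hyperbolic ones if $V$ is split over $k$. For scalars and vectors alike, put $\langle v\rangle:=\max(1,|v|)$. The function $\Xi$ is the spherical matrix coefficient of the representation unitarily induced from the trivial character, that is,
\begin{equation}\label{eq:Xi}
\Xi(\sigma)=\int_K|e_2\kappa\sigma|^{-1}\,d\kappa.
\end{equation}
It satisfies $\Xi(\sigma^{-1})=\Xi(\sigma)$ and tends to $0$ at infinity.

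\subsection{The Weil representation}
We use the following standard facts \cite[\S1]{JL}. There are scalars $\eta(y)$ and $\gamma$ of modulus one such that
\[
\omega(n(x))\phi(v)=\psi(xQ(v))\phi(v),\quad
\omega(t(y))\phi(v)=\eta(y)|y|\phi(yv),\quad
\omega(w)\phi=\gamma\hat\phi,
\]
where $\hat\phi$ is the unitary Fourier transform attached to $\psi$ and $Q$. The first and third formulas also hold for $\omega_\psi$ and $\omega_{\psi'}$, with $Q$ replaced by $x^2$ and $ax^2$. At a good place, $K$ fixes $1_\fo$ and $1_{\fo^2}$. The isometries of $V$ commute with $\omega$. In particular this holds for the abelian group $H:=\SO(V)$, acting by $h\phi(v):=\phi(hv)$.

If $V$ is split over $F$, then $H=F^\times$ acts in hyperbolic coordinates by $y\phi(v_1,v_2)=\phi(yv_1,v_2/y)$. The transform \eqref{eq:F}, taken with the self-dual measure, satisfies
\begin{equation}\label{eq:equivariance}
\cF(y\,\omega(g)\phi)(v)=|y|\,\cF\phi(yvg),
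\end{equation}
as one checks for $g=n(x),t(y),w$; see \cite[Prop.~1.6]{JL}. At a good place, $\cF1_{\fo^2}=1_{\fo^2}$.

\subsection{Eigenfunctions}
Let $D:=\Delta$ at a finite place. At an archimedean place, let $D:=1-\sum X^2$, summed over an orthonormal basis of the Lie algebra of $K$ for a fixed invariant inner product. On any representation of $K$, the projection $P_\lambda$ onto the $\lambda$-eigenspace of $D$ is integration against a real function $u_\lambda$ on $K$. If $\lambda=q^m$, then $u_\lambda$ is bi-$K[m]$-invariant and $|u_\lambda|\leq\lambda^3$. In the archimedean case, $u_\lambda$ is a combination of at most two characters of $\SO(2)$ or $\SU(2)$, and each of its derivatives is polynomially bounded in $\lambda$.

Polynomial losses will not matter, so we suppress them. Given a parameter $T\geq1$, write $A\prec B$ if $|A|\leq CT^cB$, where $c$ is absolute and $C$ depends on $(k,\psi,\psi')$ but not on the place. Call a Schwartz function on $F$ or $F^2$ \emph{tame} if:
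\begin{itemize}
\item for archimedean $F$, each of its Schwartz seminorms is $\prec1$, where $C$ and $c$ may depend on the order of the seminorm;
\item otherwise, its values are $\prec1$, and for some $m\geq0$ with $q^m\prec1$ it is supported on $|v|\leq q^m$ and invariant under translations of size $\leq q^{-m}$.
\end{itemize}
Tameness is preserved by tensor products, by passage to or from hyperbolic coordinates, and by full or partial Fourier transforms. It is also preserved by $\omega(K)$, since each element of $K$ is a product of boundedly many elements $w$ and $n(x)$ with $x$ bounded.

\begin{lemma}\label{lem:eigen}
Consider $\omega_\psi$, or $\omega_{\psi'}$, or $\omega$ if $V$ is anisotropic over $F$. For $\lambda\leq T$, the $\lambda$-eigenspace of $D$ has dimension $\prec1$, and its unit vectors are tame. At a good place, the eigenspace for $\lambda=1$ is spanned by $1_\fo$, respectively $1_{\fo^2}$.
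\end{lemma}

\begin{proof}
In each case the quadratic form $Q$ is anisotropic, so $|Q(v)|\asymp|v|^2$, with equality at good places. Let $F$ be non-archimedean, and let $f$ have eigenvalue $q^m$. For $x\in2\varpi^m\fo$, the element $n(x/2)$ acts on $f$ and on $\hat f$ by a sign, so $n(x)$ fixes both. Hence $f$ and $\hat f$ are supported where $|Q(v)|\ll q^m$, with constant $1$ at good places. Together with $\|f\|_\infty\ll\|\hat f\|_1$ and Cauchy--Schwarz, this gives all the claims.

Let $F$ be archimedean. After rescaling the variables, the Hermite functions of degree $n$ span an isotypic space for $K$ or its double cover \cite[\S1.7, Ch.~4]{F}. Its type is the weight $\pm(n+\frac12)$ on $\mathbb{R}$, the weight $\pm(n+1)$ on $\mathbb{R}^2$, and the $n$th symmetric power representation of $\SU(2)$ on $\mathbb{C}$. These spaces are therefore the eigenspaces, and $\lambda\asymp(n+1)^2$. We conclude because every Schwartz seminorm is dominated by a power of the harmonic oscillator.
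\end{proof}

\subsection{An invariant seminorm}
For $\phi\in\cS(V(F))$, put
\begin{equation}\label{eq:MN}
M(\phi):=\sup_{\kappa\in K,\,v}\langle v\rangle^{12}|\omega(\kappa)\phi(v)|,
\qquad
N(\phi):=\inf\sum_jM(f_j),
\end{equation}
where the infimum runs over all finite decompositions $\phi=\sum_jh_jf_j$ with $h_j\in H$. Then $N$ is an $H$-invariant seminorm, and $N\leq M$. We have $M(\phi)\prec1$ for tame $\phi$, and $M(1_{\fo^2})=1$ at good places.

\begin{proposition}\label{prop:local}
Let $\phi=\phi_1\otimes\overline{\phi_2}$, where $\phi_1,\phi_2$ are unit eigenvectors of $D$ with eigenvalues $\lambda_1,\lambda_2$. Let $\sigma\in G(F)$, let $\lambda$ be an eigenvalue of $D$, and take $T=\lambda\lambda_1\lambda_2$. Then
\[
N(P_\lambda\omega(\sigma)\phi)\prec\Xi(\sigma).
\]
In the \emph{unramified case}, where the place is good and $T=1$, this holds with $\leq$ in place of $\prec$.
\end{proposition}

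\begin{proof}
By Lemma \ref{lem:eigen}, $\phi$ is tame, and in the unramified case we may take $\phi=1_{\fo^2}$.

\emph{(i) $V$ is anisotropic over $F$.} Write $\sigma=\kappa_1t(y)\kappa_2$ with $\kappa_i\in K$ and $|y|\leq1$. Then $|e_2\kappa\sigma|\leq|y|^{-1}$, so $|y|\leq\Xi(\sigma)$. If $P_\lambda\omega(\sigma)\phi$ is nonzero, it equals $\langle\omega(\sigma)\phi,f\rangle f$ for a unit vector $f$ in the $\lambda$-eigenspace. The formula for $\omega(t(y))$ gives
\[
N(P_\lambda\omega(\sigma)\phi)\leq|y|\;\|\omega(\kappa_2)\phi\|_\infty\;\|\omega(\kappa_1^{-1})f\|_1\;M(f).
\]
By Lemma \ref{lem:eigen}, the last three factors are $\prec1$, and they equal $1$ in the unramified case.

In the remaining cases $V$ is split over $F$, and we transport $M$ and $N$ by $\cF$. By \eqref{eq:equivariance}, we then have $N(f(y\,\cdot))=|y|^{-1}N(f)$, and we must bound $N(\Psi)$, where
\[
\Psi(v):=\int_Ku_\lambda(\kappa)\Phi(v\kappa\sigma)\,d\kappa,
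\qquad
\Phi:=\cF\phi.
\]

\emph{(ii) The split unramified case.} Here $u_\lambda=1$ and $\Phi=1_{\fo^2}$. Choose $y_\kappa\in\varpi^{\mathbb{Z}}$ with $|y_\kappa|=|e_2\kappa\sigma|$. Then
\[
\Psi(v)=\int_K1_{\fo^2}(y_\kappa v)\,d\kappa,
\]
because both sides are $K$-invariant and they agree on $Fe_2$. The integral is a finite sum, so $N(\Psi)\leq\int_K|y_\kappa|^{-1}\,d\kappa=\Xi(\sigma)$.

\emph{(iii) The other split cases.} Let $\beta_0\in C_c^\infty(F^2)$ be a fixed $K$-invariant function equal to $1$ near $0$; at a finite place take $\beta_0=1_{\fo^2}$. Put $\beta(v):=\beta_0(v)-\beta_0(v/\varpi)$ and $\Psi_y(v):=\beta(v)\Psi(yv)$. Then
\[
\Psi(v)=\sum_{-J\leq j<J}\Psi_{\varpi^j}(v/\varpi^j)
+\beta_0(v/\varpi^J)\Psi(v)+\big(1-\beta_0(\varpi^Jv)\big)\Psi(v).
\]
As $J\to\infty$, the last term tends to $0$ in the Schwartz space. The middle term has seminorm $|\varpi|^JN(\beta_0\Psi(\varpi^J\cdot))$, which tends to $0$ because $\beta_0\Psi(\varpi^J\cdot)\to\Psi(0)\beta_0$. Hence
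\begin{equation}\label{eq:dyadic}
N(\Psi)\leq\sum_{y\in\varpi^{\mathbb{Z}}}|y|\,M(\Psi_y).
\end{equation}

We claim that $\Psi_y/A(y)$ is tame, uniformly in $y$ and $\sigma$, where
\[
A(y):=\int_K\langle ye_2\kappa\sigma\rangle^{-2}\,d\kappa.
\]
Write the points in the support of $\beta$ as $re_2\kappa_0$ with $\kappa_0\in K$. Here $r=1$ at a finite place, and otherwise $r$ lies in a fixed compact interval of positive reals. We have
\[
\Psi(yre_2\kappa_0)=\int_Ku_\lambda(\kappa_0^{-1}\kappa)\,\Phi(rye_2\kappa\sigma)\,d\kappa.
\]
Since $\Phi$ is tame, this is $\prec A(y)$. At an archimedean place, the same bound holds for all derivatives in the polar coordinates $(r,\kappa_0)$: those in $\kappa_0$ fall on $u_\lambda$, and $r\partial_r$ replaces $\Phi$ by another tame function. At a finite place with $\lambda=q^m$, the function $\Psi_y$ is $K[m+1]$-invariant and supported on $|v|=1$, where the orbits of $K[m+1]$ are the cosets of $\varpi^{m+1}\fo^2$. Moreover $q^{m+1}\prec1$, because either $q\leq T$ or the place is one of the finitely many that are not good. This proves the claim.

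Summing two geometric series gives $\sum_{y\in\varpi^{\mathbb{Z}}}|y|\langle yv\rangle^{-2}\leq4|v|^{-1}$. By \eqref{eq:dyadic} and \eqref{eq:Xi}, we conclude that $N(\Psi)\prec\sum_y|y|A(y)\leq4\,\Xi(\sigma)$.
\end{proof}

\section{Global preliminaries}\label{sec:global}

Implied constants may now depend on $(k,\psi,\psi')$. From reduction theory we use that $\htt\gg1$, that $\int_\X\htt^c<\infty$ for $c<1$, and that $H(k)\backslash H(\A)$ is compact if $V$ is anisotropic. For $v$ in $\A$ or $\A^2$, put $\langle v\rangle:=\prod\langle v_\fp\rangle$. The first formula in \eqref{eq:MN} then defines a norm $M$ on $\cS(V(\A))$, which on pure tensors is the product of the local norms.

\subsection{Counting lattice points}

\begin{lemma}\label{lem:count}
The function $\langle x\rangle^{-3}$ is integrable on $\A$. For $s\geq1$, $y\in\A^\times$ and $x\in\A$,
\[
\sum_{\xi\in k^\times}\langle y\xi\rangle^{-s-2}\ll_s|y|^{-s},
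\qquad
\sum_{\xi\in k}\langle y(\xi+x)\rangle^{-3}\ll1+|y|^{-1}.
\]
\end{lemma}

\begin{proof}
For an idele $\rho$, the box $B(\rho):=\{x:|x_\fp|\leq|\rho_\fp|\text{ for all }\fp\}$ has volume $\asymp|\rho|$. Each translate of it contains $O(1+|\rho|)$ points of $k$. Indeed, we may assume that $|\rho|\geq1$. By the compactness of the norm one idele class group, we may then scale by $k^\times$ so that $B(\rho)$ contains a fixed neighborhood of $0$, and compare volumes. By the product formula, $B(\rho)$ contains no point of $k^\times$ if $|\rho|<1$. It thus always contains $O(|\rho|^s)$ such points.

Now let $\rho$ run over the ideles whose components have the form $\varpi_\fp^{-j}$ with $j\geq0$. For $A>0$ we have $\langle x\rangle^{-A}\ll_A\sum_\rho|\rho|^{-A}1_{B(\rho)}(x)$. Apply the preceding bounds to the boxes $B(\rho/y)$, and use $\sum_\rho|\rho|^{-2}=\prod_\fp(1-|\varpi_\fp|^2)^{-1}<\infty$.
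\end{proof}

\subsection{The theta kernel}
For $\phi\in\cS(V(\A))$ and $g\in\X$, set
\[
\Theta_\phi(g):=\sum_{\xi\in V(k)}\omega(g)\phi(\xi)-m(\phi),
\]
where $m(\phi):=0$ if $V$ is anisotropic over $k$, and otherwise
\[
m(\phi):=\int_\A\phi(0,x)\,dx+\int_\A\phi(x,0)\,dx=\cF\phi(0)+\cF\phi^\flat(0).
\]
Here $\phi^\flat(v_1,v_2):=\phi(v_2,v_1)$. The map $\flat$ comes from an isometry, so it commutes with $\omega$. By \eqref{eq:equivariance}, $m$ is therefore $G(\A)$-invariant, and so $\sigma\Theta_\phi=\Theta_{\omega(\sigma)\phi}$.

In the split case, Poisson summation in the second coordinate and \eqref{eq:equivariance} give, for $y\in H(\A)=\A^\times$,
\begin{equation}\label{eq:poisson}
\Theta_{y\phi}(g)=R(y,g)-c_\phi|y|^{-1},
\qquad
R(y,g):=|y|\sum_{\xi\in k^2-\{0\}}\cF\phi(y\xi g),
\end{equation}
where $c_\phi:=\int_\A\phi(x,0)\,dx$. The following estimate is step (1) of the introduction.

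\begin{proposition}\label{prop:global}
For all $\phi\in\cS(V(\A))$ and $h\in H(\A)$,
\begin{equation}\label{eq:uniform}
\Theta_{h\phi}\ll M(\phi)\htt^{1/2}.
\end{equation}
If $V$ is split, then more generally, for $0\leq\eps\leq1$ and $y\in\A^\times$,
\begin{equation}\label{eq:decay}
\Theta_{y\phi}\ll_\eps M(\phi)\htt^{(1+\eps)/2}\min(|y|,|y|^{-1})^\eps.
\end{equation}
\end{proposition}

\begin{proof}
Since $M$ is $K$-invariant, we may evaluate at $g=n(x)t(b)$ with $|b|^2=\htt(g)\gg1$.

Let $V$ be anisotropic. As $\Theta_{h\phi}$ depends only on $h$ modulo $H(k)$, we may take $h$ in a fixed compact set, and then $M(h\phi)\ll M(\phi)$. By Lemma \ref{lem:count},
\[
\Theta_{h\phi}(g)\ll M(\phi)\,|b|\Big(\sum_{\xi\in k}\langle b\xi\rangle^{-6}\Big)^2\ll M(\phi)\,|b|.
\]

Let $V$ be split. We have $\Theta_{y\phi}=\Theta_{y^{-1}\phi^\flat}$ and $M(\phi^\flat)=M(\phi)$, so we may assume that $|y|\geq1$. Any $v\in\A^2$ has the form $re_1\kappa$ with $r\in\A$, $\kappa\in K$ and $\langle r\rangle=\langle v\rangle$. Hence
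\[
\cF\phi(v)=\int_\A\omega(\kappa)\phi(r,x')\,dx'
\ll M(\phi)\langle v\rangle^{-8}
\leq M(\phi)\langle v_1\rangle^{-4}\langle v_2\rangle^{-4}.
\]
Likewise $c_\phi\ll M(\phi)$. Now $y\xi g=(yb\xi_1,\,yb^{-1}(\xi_2+\xi_1x))$. We apply Lemma \ref{lem:count} with $s=1+\eps$, first to the terms with $\xi_1=0$ and then to the rest:
\[
R(y,g)\ll M(\phi)\,|y|\,\big(|y/b|^{-s}+|yb|^{-s}(1+|b/y|)\big)
\ll M(\phi)\,|b|^{1+\eps}|y|^{-\eps}.
\]
The term $c_\phi|y|^{-1}$ in \eqref{eq:poisson} obeys the same bound.
\end{proof}

\subsection{Sobolev norms}
Let $\lambda=(\lambda_\fp)$ denote a system of eigenvalues of the operators $D_\fp$, almost all equal to $1$. Put $|\lambda|:=\prod\lambda_\fp$ and $P_\lambda:=\prod P_{\lambda_\fp}$. At an archimedean place, every element $Y$ of degree $\leq2d$ in the enveloping algebra satisfies $\|Yv\|\ll_Y\|\Delta_\fp^dv\|$ on smooth vectors of unitary representations \cite[\S6]{EN}. Taking $Y=D_\fp^d$, we obtain
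\begin{equation}\label{eq:sobolev}
\|P_\lambda v\|\ll_d|\lambda|^{-d}\cS_d(v).
\end{equation}
We also need a weighted version.

\begin{lemma}\label{lem:weighted}
For $d\geq1$, we have $\int_\X\htt^{1/2}|P_\lambda\varphi|\ll_d|\lambda|^{-d/2}\cS_d^\X(\varphi)$.
\end{lemma}

\begin{proof}
Fix a small $\eps>0$. The projection $P_\lambda$ commutes with multiplication by $\htt$, so H\"older's inequality gives
\[
\int_\X\htt^{1/2}|P_\lambda\varphi|\leq\|\htt^{(1-\eps)/2}\|\;\|\htt^\eps\varphi\|^{1/2}\,\|P_\lambda\varphi\|^{1/2}.
\]
By \eqref{eq:sobolev}, it suffices to check that $\|\htt^\eps\varphi\|\ll_d\|\htt^\eps\Delta^d\varphi\|$. At finite places, $\Delta_\fp\geq1$ commutes with $\htt$. At an archimedean place, $\log\htt$ is uniformly Lipschitz along $G(k_\fp)$. For $\eps$ small enough, the bounded weights $W:=\min(\htt,L)^\eps$ thus satisfy $\sum_X|XW|^2\leq W^2/2$. For a smooth vector $f$, integration by parts gives
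\[
\Re\langle W\Delta_\fp f,Wf\rangle=\|Wf\|^2+\sum_X\big(\|X(Wf)\|^2-\|(XW)f\|^2\big)\geq\tfrac12\|Wf\|^2.
\]
Hence $\|Wf\|\leq2\|W\Delta_\fp f\|$. Let $L\to\infty$ and iterate.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:2}]
\emph{The mean.} Since $k^2-\{0\}=e_2G(k)$, unfolding and then substituting $g\mapsto t(y)g$ gives
\[
\int_\X R(y,g)\,dg=|y|\int_{U(k)\backslash G(\A)}\cF\phi(ye_2g)\,dg=|y|^{-1}\int_\X R(1,g)\,dg.
\]
These integrals converge absolutely, because the proof of Proposition \ref{prop:global} bounds $R(1,g)$ term by term. By \eqref{eq:poisson}, $\int_\X\Theta_{y\phi}$ is thus a constant multiple of $|y|^{-1}$. By \eqref{eq:uniform} it is bounded in $y$, so it vanishes. Therefore
\[
\int_\X\theta_1\overline{\theta_2}=m(\phi)=\int_\A\phi_1(x)\big(\overline{\phi_2}(-x)+\overline{\phi_2}(x)\big)\,dx,
\]
where we used $|2|_\A=1$. For even $\phi_2$ this is the stated formula.

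\emph{Fourier inversion.} By \eqref{eq:decay}, the integral
\[
E(\chi,g):=\int_{\A^\times/k^\times}\chi(y)\,\Theta_{y\phi}(g)\,d^\times y
\]
converges and is holomorphic for $|\Re(\chi)|<1$. For unitary $\chi$ and $0<\eps\leq1$, it is $O_{\phi,\eps}(\htt(g)^{(1+\eps)/2})$. The vector $\phi$ is fixed by a compact open subgroup of the finite ideles. So $y\mapsto\Theta_{y\phi}(g)$ is a smooth function on a quotient of $\A^\times/k^\times$ which is the product of $\mathbb{R}$ or $\mathbb{Z}$ with a compact abelian Lie group. Its invariant derivatives have the same form, with other Schwartz functions in place of $\phi$. Integration by parts therefore gives
\begin{equation}\label{eq:L1}
\int_{(0)}|E(\chi,g)|\,d\chi\ll_{\phi,\eps}\htt(g)^{(1+\eps)/2}.
\end{equation}
Fourier inversion at $y=1$ now yields $\theta_1\overline{\theta_2}(g)-m(\phi)=\int_{(0)}E(\chi,g)\,d\chi$.

\emph{Identification of $E$.} Fix $g$. By Lemma \ref{lem:count}, the series $R(y,g)$ is absolutely $O(|y|^{-1})$ as $|y|\to0$, and it decays rapidly as $|y|\to\infty$. Grouping the vectors $\xi$ into lines, we get
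\[
\Eis(I_\chi\phi)(g)=\int_{\A^\times/k^\times}\chi(y)R(y,g)\,d^\times y\qquad(\Re(\chi)>1).
\]
The function
\[
B(\chi):=\int_{|y|\geq1}\chi(y)R(y,g)\,d^\times y+\int_{|y|<1}\chi(y)\Theta_{y\phi}(g)\,d^\times y
\]
is holomorphic for $\Re(\chi)>-1$. By \eqref{eq:poisson},
\begin{align*}
\Eis(I_\chi\phi)(g)&=B(\chi)+c_\phi\int_{|y|<1}\chi(y)|y|^{-1}\,d^\times y&&(\Re(\chi)>1),\\
E(\chi,g)&=B(\chi)-c_\phi\int_{|y|\geq1}\chi(y)|y|^{-1}\,d^\times y&&(|\Re(\chi)|<1).
\end{align*}
The two final terms vanish unless $\chi=|\cdot|^s$. In that case, with their signs, they are the same multiple of $1/(s-1)$, or of $1/(q^{s-1}-1)$ if $|\A^\times|=q^{\mathbb{Z}}$. Hence $E(\chi,g)$ is the continuation of $\Eis(I_\chi\phi)(g)$, which proves \eqref{eq:pointwise}. Finally, \eqref{eq:weak} follows from Fubini's theorem and \eqref{eq:L1} with $\eps=\min(\delta,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
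We first show that for some absolute $d_0$,
\begin{equation}\label{eq:main}
P_\lambda(\sigma\Theta_\phi)\ll|\lambda|^{d_0}\,\Xi(\sigma)\,\cS_{d_0}(\phi_1)\cS_{d_0}(\phi_2)\htt^{1/2}.
\end{equation}
Choose orthonormal bases of $\omega_\psi$ and $\omega_{\psi'}$ consisting of pure tensors of local eigenvectors of $D$. Suppose first that $\phi_1,\phi_2$ are basis vectors, with systems of eigenvalues $\lambda_1,\lambda_2$. Put $T_\fp:=\lambda_\fp\lambda_{1,\fp}\lambda_{2,\fp}$ and $T:=\prod T_\fp$. We have $P_\lambda(\sigma\Theta_\phi)=\Theta_f$, where $f:=P_\lambda\omega(\sigma)\phi$ is a pure tensor with almost all factors equal to $1_{\fo^2}$. Decompose each remaining factor as in the definition of $N$, multiply out, and apply \eqref{eq:uniform} to every term. Taking the infimum and using Proposition \ref{prop:local}, we obtain
\[
\Theta_f\ll\htt^{1/2}\,\Xi(\sigma)\prod_{\fp\in S}CT_\fp^c,
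\]
where $S$ is the finite set of places that are not in the unramified case. At a good place in $S$ we have $T_\fp\geq q_\fp$, and $q_\fp\geq C$ with $O(1)$ exceptions. The product is therefore $O(T^{c+1})$.

For general $\phi_1,\phi_2$, expand both in the chosen bases. By \eqref{eq:sobolev}, the coefficient in $\phi_i$ of a basis vector with system $\lambda_i$ is $O_d(|\lambda_i|^{-d}\cS_d(\phi_i))$. By Lemma \ref{lem:eigen}, for a large absolute $A$ the sum of $|\lambda_i|^{-A}$ over the basis is a convergent Euler product, with factors $1+O(q_\fp^{-2})$ at the good places. The same lemma shows that the expansion of $\phi$ converges in the norm $M$, so by \eqref{eq:uniform} we may sum term by term. This proves \eqref{eq:main}.

Take all $\lambda_\fp=1$ in \eqref{eq:main} and integrate over $\X$. This gives $\int_\X\Theta_\phi\ll_\phi\Xi(\sigma)$ for every $\sigma$, so $\int_\X\Theta_\phi=0$. Thus $\int_\X\theta_1\overline{\theta_2}=m(\phi)$, which vanishes if $a\notin k^{\times2}$.

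It remains to estimate $\int_\X\Theta_\phi\cdot\sigma\varphi=\int_\X\sigma^{-1}\Theta_\phi\cdot\varphi$. Choose an absolute $d\geq d_0$ for which the Euler product $\sum_\lambda|\lambda|^{d_0-d/2}$ converges. By Lemma \ref{lem:weighted}, the expansion $\varphi=\sum_\lambda P_\lambda\varphi$ converges in $L^1(\htt^{1/2}dg)$. Since $P_\lambda$ is a real orthogonal projection, \eqref{eq:main} and Lemma \ref{lem:weighted} give
\[
\int_\X\Theta_\phi\cdot\sigma\varphi
=\sum_\lambda\int_\X P_\lambda(\sigma^{-1}\Theta_\phi)\cdot P_\lambda\varphi
\ll\Xi(\sigma)\,\cS_d(\phi_1)\cS_d(\phi_2)\,\cS_d^\X(\varphi).
\qedhere
\]
\end{proof}

\begin{remark}
The estimate \eqref{eq:main} is the general form of \eqref{eq:classical}. It shows that, once smoothed along $K$, the translates of $\theta_1\overline{\theta_2}$ converge to their mean pointwise, at the rate $\Xi(\sigma)$.
\end{remark}

\begin{thebibliography}{99}

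\bibitem{BCFMP}
N.~Benjamin, S.~Collier, A.~L. Fitzpatrick, A.~Maloney and E.~Perlmutter,
\emph{Harmonic analysis of 2d CFT partition functions},
J. High Energy Phys. (2021); arXiv:2107.10744.

\bibitem{BR}
J.~Bernstein and A.~Reznikov,
\emph{Analytic continuation of representations and estimates of automorphic forms},
Ann. of Math. (2) \textbf{150} (1999), 329--352.

\bibitem{CHH}
M.~Cowling, U.~Haagerup and R.~Howe,
\emph{Almost $L^2$ matrix coefficients},
J. Reine Angew. Math. \textbf{387} (1988), 97--110.

\bibitem{E}
M.~Eichler,
\emph{Quadratische Formen und orthogonale Gruppen},
Springer, 1952.

\bibitem{F}
G.~B. Folland,
\emph{Harmonic analysis in phase space},
Ann. of Math. Studies 122, Princeton University Press, 1989.

\bibitem{G}
R.~Godement,
\emph{Analyse spectrale des fonctions modulaires},
S\'eminaire Bourbaki, Exp.~278 (1964).

\bibitem{JL}
H.~Jacquet and R.~P. Langlands,
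\emph{Automorphic forms on $\mathrm{GL}(2)$},
Lecture Notes in Math. 114, Springer, 1970.

\bibitem{MV}
P.~Michel and A.~Venkatesh,
\emph{The subconvexity problem for $\mathrm{GL}_2$},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{111} (2010), 171--271.

\bibitem{EN}
E.~Nelson,
\emph{Analytic vectors},
Ann. of Math. (2) \textbf{70} (1959), 572--615.

\bibitem{NQV}
P.~D. Nelson,
\emph{Quantum variance on quaternion algebras, I},
arXiv:1601.02526.

\bibitem{N}
P.~D. Nelson,
\emph{The spectral decomposition of $|\theta|^2$},
Math. Z. \textbf{298} (2021), 1425--1447; arXiv:1601.02529.

\bibitem{T}
E.~C. Titchmarsh,
\emph{The theory of the Riemann zeta-function},
2nd ed., Oxford University Press, 1986.

\bibitem{W46}
A.~Weil,
\emph{Sur quelques r\'esultats de Siegel},
Summa Brasil. Math. \textbf{1} (1946), 21--39.

\bibitem{W64}
A.~Weil,
\emph{Sur certains groupes d'op\'erateurs unitaires},
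Acta Math. \textbf{111} (1964), 143--211.

\end{thebibliography}
\end{document}
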